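\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Morse index of radial solutions: an interior proof]{An interior proof of the Morse index bound for radial solutions of fractional Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every radial sign changing bounded weak solution of
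$$
(-\Delta)^s u=f(u)\quad\text{in }\B,\qquad u=0\quad\text{in }\R^N\setminus\B,
$$
where $\B\subset\R^N$ is the unit ball, has Morse index at least $N+1$. The proof covers all $s\in(0,1)$ and all $f\in C^1(\R)$ at once, and so it removes the condition on $f$ which Fall, Feulefack, Temgoua and Weth required for $s\le\frac12$. We cut the solution off at a sphere where it is maximal and use that the kernel $|z|^{-N-2s}$ is subharmonic. Of the boundary behaviour of $u$, only continuity is needed. The antisymmetry of second Dirichlet eigenfunctions follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $N\ge1$, $s\in(0,1)$ and $f\in C^1(\R)$, and let $\B$ be the open unit ball of $\R^N$. We study radial sign changing solutions of
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
(-\Delta)^su&=f(u)&&\text{in }\B,\\
u&=0&&\text{in }\R^N\setminus\B.
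\end{aligned}\right.
\end{equation}
For the classical Laplacian, Aftalion and Pacella \cite{AP} showed that such solutions have Morse index at least $N+1$. The fractional version is due to Fall, Feulefack, Temgoua and Weth \cite{FFTW}. Our aim is to prove it by a much simpler argument.

To state the result, we put
$$
k(z)=c(N,s)|z|^{-N-2s},\qquad c(N,s)=\frac{2^{2s}s\,\Gamma(\frac{N+2s}{2})}{\pi^{N/2}\,\Gamma(1-s)},
$$
and we write the bilinear form of $(-\Delta)^s$ as
$$
\cE_s(v,w)=\frac12\int_{\R^N}\int_{\R^N}\bigl(v(x)-v(y)\bigr)\bigl(w(x)-w(y)\bigr)k(x-y)\,dxdy.
$$
Let $\cH^s_0(\B)$ consist of the functions in $H^s(\R^N)$ which vanish outside $\B$. A \emph{solution} of \eqref{eq:main} will always be a function $u\in\cH^s_0(\B)\cap L^\infty(\B)$ such that $\cE_s(u,\phi)=\int_\B f(u)\phi\,dx$ for all $\phi\in\cH^s_0(\B)$. Its \emph{Morse index} is the largest dimension of a subspace of $\cH^s_0(\B)$ on which $\phi\mapsto\cE_s(\phi,\phi)-\int_\B f'(u)\phi^2\,dx$ is negative definite.

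\begin{thm}\label{T}
Let $N\ge1$, $s\in(0,1)$ and $f\in C^1(\R)$. Then every radial sign changing solution of \eqref{eq:main} has Morse index at least $N+1$.
\end{thm}

This contains \cite[Theorem 1.1]{FFTW}, where it is assumed in addition that either $s>\frac12$ or
\begin{equation}\label{eq:extra}
\int_0^tf(\tau)\,d\tau>\frac{N-2s}{2N}\,tf(t)\qquad\text{for all }t\ne0.
\end{equation}
We also recover \cite[Theorem 1.2]{FFTW}, which had been conjectured by Ba\~nuelos and Kulczycki.

\begin{thm}\label{T2}
Let $N\ge1$ and $s\in(0,1)$. If $u$ is an eigenfunction for the second Dirichlet eigenvalue $\lambda_2$ of $(-\Delta)^s$ in $\B$, then $u(-x)=-u(x)$ for all $x\in\B$.
\end{thm}

Special cases of Theorem~\ref{T2} had been obtained from eigenvalue estimates, see \cite{BK,DKK} and the references in \cite{FFTW}. There are now two further proofs, one by polarization due to Benedikt, Bobkov, Dhara and Girg \cite{BBDG}, and one by Dirichlet--Neumann bracketing due to Kwa\'snicki and Wszo{\l}a \cite{KW}. Fall and Weth \cite{FW3} have recently shown that second eigenfunctions are nonradial in annuli as well. These works concern linear problems. For the semilinear estimate, we know of no earlier proof other than the one in \cite{FFTW}.

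Let us explain where the simplification lies. As in \cite{AP,FFTW}, test functions are made from the derivatives $\partial_ju$. These may blow up or oscillate near $\partial\B$, and controlling them there is the main difficulty in \cite{FFTW}. It leads to a case distinction according to the boundary value of $u/(1-|x|)^s$, and it requires gradient asymptotics at the boundary, a higher order boundary regularity theorem of Grubb if $s>\frac12$, and the fractional Pohozaev identity together with \eqref{eq:extra} if $s\le\frac12$.

We never differentiate $u$ near $\partial\B$. Up to a change of sign, $u$ attains its maximum $M$ on a sphere $\{|x|=r\}$ with $0<r<1$, and we replace $u$ by $M$ outside this sphere. In the ball $B_r=\{|x|<r\}$, this changes the right hand side of the equation to $f(u)-G$, where
$$
G(x)=\int_{|y|\ge r}\bigl(M-u(y)\bigr)k(x-y)\,dy.
$$
Since $M-u\ge0$ and $\Delta k>0$, the radial function $G$ is strictly subharmonic, and hence increasing in $|x|$. This is the sign that the test function argument needs, no matter how $u$ behaves outside $B_r$.

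The new step is this truncation. The remaining ingredients have the following origins. Taking positive parts of derivatives on half spaces, and separating them by parity, comes from \cite{FFTW}. Lemma~\ref{lem:reflection} is a form of the computation behind antisymmetric maximum principles, see \cite[Section 3]{JW} and \cite[Lemma 4.1]{FFTW}. The monotonicity of spherical means of $k$, to which Lemma~\ref{lem:G} amounts, is used for a rearrangement argument in \cite[Section 3]{FW2}, where it is read off from a hypergeometric formula. We prove everything that we need of this. The only result quoted in the proof of Theorem~\ref{T} is the basic H\"older regularity in Proposition~\ref{prop:reg}.

Section~\ref{sec:prelim} contains this regularity statement and two lemmas on odd functions. The truncation is carried out in Section~\ref{sec:trunc}. Theorem~\ref{T} is proved in Section~\ref{sec:proof}, where we also observe that the proof applies to annuli. Theorem~\ref{T2} is proved in Section~\ref{sec:linear}.

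\section{Preliminary definitions and results}\label{sec:prelim}

We write $v^\pm=\max\{\pm v,0\}$, and $1_U$ is the indicator function of a set $U$. For $j=1,\dots,N$, we let $H_j=\{x\in\R^N:x_j>0\}$, and $\sigma_j$ denotes the reflection at $\partial H_j$. The following is part of \cite[Corollary 1.6(a)]{RS}, which holds in every bounded $C^{1,1}$ domain.

\begin{prop}\label{prop:reg}
Every solution of \eqref{eq:main} is continuous on $\R^N$ and belongs to $C^{1,\alpha}_{loc}(\B)$ for all $\alpha\in(s,\min\{2s,1\})$.
\end{prop}

We note that a compactly supported function in $C^\alpha(\R^N)$ with $\alpha>s$ lies in $H^s(\R^N)$, because $|z|^{2\alpha}k(z)$ is integrable near $z=0$.

In the rest of this section, $V\in L^\infty(\B)$ is a radial function, and
\begin{equation}\label{eq:Q}
Q(v,w)=\cE_s(v,w)-\int_\B Vvw\,dx\qquad\text{for }v,w\in\cH^s_0(\B).
\end{equation}
We let $\ind Q$ be the largest dimension of a subspace on which $Q$ is negative definite.

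\begin{lemma}\label{lem:reflection}
Let $v\in\cH^s_0(\B)$ be odd in $x_j$, and let $d$ be the function which is odd in $x_j$ and equals $v^+$ on $H_j$. Then $d\in\cH^s_0(\B)$ and
$$
Q(d,d)\le Q(v,d).
$$
The inequality is strict if $v$ changes sign in $H_j$.
\end{lemma}

\begin{proof}
We omit the index $j$. The kernel $\ell(x,y)=k(x-y)-k(x-\sigma y)$ is symmetric and positive on $H\times H$. If $\phi$ is odd in $x_j$, we split $\R^N\times\R^N$ into four products of half spaces and use $(a+b)^2=2a^2+2b^2-(a-b)^2$ to get
\begin{equation}\label{eq:odd}
\begin{split}
\cE_s(\phi,\phi)={}&\int_H\int_H\bigl(\phi(x)-\phi(y)\bigr)^2\ell(x,y)\,dxdy\\
&+4\int_H\int_H\phi(x)^2\,k(x-\sigma y)\,dxdy
\end{split}
\end{equation}
as an identity in $[0,\infty]$. Neither integral increases when $v$ is replaced by $v^+$, so $d\in\cH^s_0(\B)$. We now apply the bilinear version of \eqref{eq:odd} to $v-d$ and $d$. These functions equal $-v^-$ and $v^+$ on $H$, and their product vanishes. Therefore
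$$
Q(v,d)-Q(d,d)=\cE_s(v-d,d)=2\int_H\int_Hv^+(x)\,v^-(y)\,\ell(x,y)\,dxdy,
$$
which gives both assertions.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $1\le n\le N$ and $d_1,\dots,d_n\in\cH^s_0(\B)$. Suppose that each $d_j$ is odd in $x_j$, is even in the other variables among $x_1,\dots,x_n$, and satisfies $Q(d_j,d_j)<0$. Then $\ind Q\ge n+1$.
\end{lemma}

\begin{proof}
The function $d_0=|d_1|$ is even in $x_1,\dots,x_n$. Since $\bigl||a|-|b|\bigr|\le|a-b|$, it lies in $\cH^s_0(\B)$ and satisfies $Q(d_0,d_0)\le Q(d_1,d_1)<0$. If $0\le i<j\le n$, then $d_i$ is even and $d_j$ is odd in $x_j$. As $Q$ is invariant under $\sigma_j$, this forces $Q(d_i,d_j)=0$. Thus the matrix $(Q(d_i,d_j))_{0\le i,j\le n}$ is diagonal and negative definite.
\end{proof}

\section{Truncated radial solutions and their partial derivatives}\label{sec:trunc}

In this section and the next, $u$ is a radial sign changing solution of \eqref{eq:main}, and $Q$ is the form \eqref{eq:Q} with $V=f'(u)$. Radial functions will also be written as functions of $t=|x|$.

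Passing from $u$ and $f$ to $-u$ and $\tau\mapsto-f(-\tau)$ does not change $Q$, so we may assume that $u(0)\le0$. Since $u$ is continuous and changes sign, there is $r\in(0,1)$ with
$$
u(r)=M:=\max_{\R^N}u>0.
$$
We define the radial functions
$$
w=(u-M)1_{B_r},\qquad g=(M-u)1_{\R^N\setminus B_r},
$$
so that $u-w=M-g$ on $\R^N$, and we put
$$
G(x)=\int_{\R^N\setminus B_r}g(y)k(x-y)\,dy\qquad\text{for }x\in B_r.
$$

\begin{lemma}\label{lem:G}
The function $G$ is smooth and radial in $B_r$, and $G'(t)>0$ for $0<t<r$.
\end{lemma}

\begin{proof}
The function $g$ is bounded and radial, and all derivatives of $k$ are integrable away from the origin. Hence $G$ is radial and smooth, and we may differentiate under the integral sign. We have $g\ge0$, $g=M>0$ outside $\B$, and
$$
\Delta k(z)=(N+2s)(2+2s)\,|z|^{-2}k(z)>0\qquad\text{for }z\ne0.
$$
Thus $\Delta G>0$ in $B_r$, and $|\partial B_t|\,G'(t)=\int_{B_t}\Delta G\,dx>0$ for $0<t<r$.
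\end{proof}

The sphere $\partial B_r$ consists of interior maximum points of $u$, so $u-M$ and $\nabla u$ both vanish on it. By Proposition~\ref{prop:reg}, it follows that $w\in C^{1,\alpha}(\R^N)$ for some $\alpha>s$. Since $w$ is supported in $\overline{B_r}$, both $w$ and its derivatives
$$
v^j=\partial_jw,\qquad j=1,\dots,N,
$$
belong to $\cH^s_0(\B)$.

\begin{lemma}\label{lem:equation}
If $\phi\in\cH^s_0(\B)$ has compact support in $B_r$, then
$$
Q(v^j,\phi)=-\int_{B_r}(\partial_jG)\,\phi\,dx\qquad\text{for }j=1,\dots,N.
$$
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty_c(B_r)$. From $u-w=M-g$ and $g\psi=0$ we obtain
$$
\cE_s(u-w,\psi)=\int_{\R^N}\int_{\R^N}\psi(x)g(y)k(x-y)\,dydx=\int_{B_r}G\psi\,dx.
$$
Together with \eqref{eq:main}, this gives $\cE_s(w,\psi)=\int_{B_r}(f(u)-G)\psi\,dx$. We choose $\psi=-\partial_j\phi$ with $\phi\in C^\infty_c(B_r)$. By the Fourier representation of $\cE_s$, we have $\cE_s(w,-\partial_j\phi)=\cE_s(v^j,\phi)$. Since $f(u)-G\in C^1(B_r)$ and $\partial_ju=v^j$ in $B_r$, an integration by parts yields
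$$
\cE_s(v^j,\phi)=\int_{B_r}\bigl(f'(u)v^j-\partial_jG\bigr)\phi\,dx.
$$
This is the claim for smooth $\phi$. The general case follows by mollification, as $\partial_jG$ is bounded on compact subsets of $B_r$.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{sec:proof}

We have $v^j(x)=w'(|x|)\,x_j/|x|$. The function which Lemma~\ref{lem:reflection} associates with $v^j$ is therefore
$$
d_j(x)=\bigl(w'(|x|)\bigr)^+\frac{x_j}{|x|},\qquad d_j(0)=0.
$$
It lies in $\cH^s_0(\B)$, and it is odd in $x_j$ and even in the other variables. It is continuous and vanishes outside $B_r$, because $w'$ is continuous and vanishes at $0$ and on $[r,\infty)$. Finally, $d_j\not\equiv0$, because $w(0)<0=w(r)$.

\begin{lemma}\label{lem:negative}
We have $Q(d_j,d_j)<0$ for $j=1,\dots,N$.
\end{lemma}

\begin{proof}
For $\eps>0$, let $\phi_\eps=\sign(d_j)\,(|d_j|-\eps)^+$. Then
\begin{equation}\label{eq:contraction}
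|\phi_\eps|\le|d_j|\qquad\text{and}\qquad|\phi_\eps(x)-\phi_\eps(y)|\le|d_j(x)-d_j(y)|,
\end{equation}
so $\phi_\eps\in\cH^s_0(\B)$. Its support lies in $\{|d_j|\ge\eps\}$, which is a compact subset of $B_r$. Moreover, $x_j\phi_\eps\ge0$, while $\partial_jG=G'(|x|)\,x_j/|x|$ has the sign of $x_j$ by Lemma~\ref{lem:G}. Hence Lemma~\ref{lem:equation} gives
$$
Q(v^j,\phi_\eps)=-\int_{B_r}|\partial_jG|\,(|d_j|-\eps)^+\,dx.
$$
We let $\eps\to0$, using \eqref{eq:contraction} and dominated convergence on the left and monotone convergence on the right. With Lemma~\ref{lem:reflection}, we arrive at
$$
Q(d_j,d_j)\le Q(v^j,d_j)=-\int_{B_r}|\partial_jG|\,|d_j|\,dx.
$$
The right hand side is negative, since $d_j\not\equiv0$ and $\partial_jG(x)\ne0$ for $x_j\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T} (completed)]
By Lemma~\ref{lem:negative}, we may apply Lemma~\ref{lem:parity} to $d_1,\dots,d_N$. Thus the Morse index $\ind Q$ of $u$ is at least $N+1$.
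\end{proof}

\begin{remark}
Theorem~\ref{T} also holds if $\B$ is replaced by an annulus $\cA=\{\rho<|x|<1\}$ with $0<\rho<1$ and $N\ge2$. Section~\ref{sec:prelim} applies to $\cA$ without change, and it suffices to truncate on both sides. The solution $u$ attains its minimum $m<0$ and its maximum $M>0$ at radii $a,r\in(\rho,1)$, and after a change of sign we have $a<r$. We keep $g$ and $G$, and we put
$$
h=(u-m)1_{B_a}\ge0,\qquad w=(u-M)1_{B_r}-h.
$$
Then $w\in C^{1,\alpha}(\R^N)$ is constant on $B_a$, and $w(a)<0=w(r)$. As $u-w=M-g+h$, Lemma~\ref{lem:equation} holds with $\{a<|x|<r\}$ in place of $B_r$ and with $G-G_0$ in place of $G$, where
$$
G_0(x)=\int_{B_a}h(y)k(x-y)\,dy\qquad\text{for }|x|>a.
$$
Since $G_0$ is radial and subharmonic, $t^{N-1}G_0'(t)$ is nondecreasing on $(a,\infty)$. It tends to $0$ as $t\to\infty$, so $G_0'\le0$. Hence $(G-G_0)'>0$ on $(a,r)$, and the proof ends as above.
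\end{remark}

\section{The linear case}\label{sec:linear}

We use the standard facts that Dirichlet eigenfunctions of $(-\Delta)^s$ in $\B$ are bounded (see \cite{FP}), that the first eigenvalue is simple, and that eigenfunctions for all higher eigenvalues change sign (see \cite[Theorem 2.8]{BP}). In particular, eigenfunctions are continuous by Proposition~\ref{prop:reg}. The decomposition of the spectrum by spherical harmonics from \cite{DKK}, on which \cite{FFTW} and \cite{BBDG} rely, is not needed. Instead we use the familiar device of subtracting from a nonradial eigenfunction one of its reflections, as for instance in \cite[Section 4]{FW1}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $Q$ be the form \eqref{eq:Q} with $V\equiv\lambda_2$. Exactly one eigenvalue lies below $\lambda_2$, so $\ind Q=1$. Suppose that $z(x)=u(x)+u(-x)$ does not vanish identically. Then $z$ is an eigenfunction for $\lambda_2$ with $z(-x)=z(x)$. It is a sign changing solution of \eqref{eq:main} with $f(\tau)=\lambda_2\tau$, and its Morse index is $1<N+1$. By Theorem~\ref{T}, it is not radial.

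Hence $z$ takes different values at two points of equal norm. After a rotation, these points are exchanged by $\sigma_1$. Then $v=z-z\circ\sigma_1$ is an eigenfunction for $\lambda_2$ which is odd in $x_1$. The map $-\sigma_1$ takes $H_1$ onto itself, and
$$
v(-\sigma_1x)=v(\sigma_1x)=-v(x),
$$
so $v$ changes sign in $H_1$. Lemma~\ref{lem:reflection} now provides a function $d\in\cH^s_0(\B)$ which is odd in $x_1$ and satisfies $Q(d,d)<Q(v,d)=0$. By Lemma~\ref{lem:parity} with $n=1$, we get $\ind Q\ge2$, a contradiction. Therefore $z\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion and F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 339--344.

\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

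\bibitem{BBDG} J. Benedikt, V. Bobkov, R. N. Dhara and P. Girg, \emph{Nonradiality of second eigenfunctions of the fractional Laplacian in a ball}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5335--5348.

\bibitem{BP} L. Brasco and E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. \textbf{9} (2016), 323--355.

\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the unit ball}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 500--518.

\bibitem{FFTW} M. M. Fall, P. A. Feulefack, R. Y. Temgoua and T. Weth, \emph{Morse index versus radial symmetry for fractional Dirichlet problems}, Adv. Math. \textbf{384} (2021), 107728.

\bibitem{FW1} M. M. Fall and T. Weth, \emph{Nondegeneracy properties and uniqueness of positive solutions to a class of fractional semilinear equations}, arXiv:2310.10577.

\bibitem{FW2} M. M. Fall and T. Weth, \emph{Second radial eigenfunctions to a fractional Dirichlet problem and uniqueness for a semilinear equation}, arXiv:2405.02120.

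\bibitem{FW3} M. M. Fall and T. Weth, \emph{New integral identities for radial fractional Dirichlet eigenvalue problems and applications}, arXiv:2612.44837.

\bibitem{FP} G. Franzina and G. Palatucci, \emph{Fractional $p$-eigenvalues}, Riv. Math. Univ. Parma (N.S.) \textbf{5} (2014), 373--386.

\bibitem{JW} S. Jarohs and T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 273--291.

\bibitem{KW} M. Kwa\'snicki and J. Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}, arXiv:2609.24892.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. (9) \textbf{101} (2014), 275--302.

\end{thebibliography}

\end{document}
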